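\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\mathcal I}
\newcommand{\hA}{\widehat{\one_A}}

\title{An isoperimetric inequality for concentration determinants,\\
extremality of the sine kernel,\\ and plunge bounds for arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
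\maketitle

\begin{abstract}
Let $S_{A,B}=P_AQ_BP_A$ be the concentration operator of measurable sets
$A,B\subset\R^d$ with $|A||B|=R^d$. With no further assumption on the sets,
we prove that for every real $u$
\[
\ln\det\bigl(I+(e^u-1)S_{A,B}\bigr)\ \ge\
uR^d+\frac{u^2}{2\pi^2d}\,R^{d-1}\ln\frac{\kappa R}{1+|u|},
\]
where $\kappa>0$ is absolute. The second term has the optimal order in every
dimension and the optimal coefficient for $d=1$. For $d=1$, large $R$ and
$0<|u|\le10^{-3}\ln R$ we solve the extremal problem exactly: the minimum over
all pairs of sets is the sine-kernel determinant, and only pairs of intervals
attain it. Consequences include eigenvalue bounds for arbitrary sets that join
Nazarov's uncertainty principle to Kulikov's prolate estimate, and a universal
lower bound of order $R^{d-1}\ln R$ for the entanglement entropy. The proof
rests on submodularity of the determinant and on an inverse theorem: on the
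line, a narrow plunge forces both sets to be close to unions of few intervals.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{The problem}

Write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. For sets $A,B\subset\R^d$ of
finite positive measure, let $P_A$ be multiplication by $\one_A$, let $Q_B$ be
the Fourier multiplier with symbol $\one_B$, and put
\[
S_{A,B}=P_AQ_BP_A,\qquad c=|A||B|=R^d .
\]
The eigenvalues $\lambda_0\ge\lambda_1\ge\cdots$ of $S_{A,B}$ lie in $[0,1]$ and
sum to $c$. Those that are close to neither $0$ nor $1$ form the \emph{plunge}.
We measure it by
\begin{equation}\label{eq:F}
F_u(A,B)=\ln\det\bigl(I+(e^u-1)S_{A,B}\bigr)-uc=\Tr\varphi_u(S_{A,B}),
\end{equation}
where $\varphi_u(x)=\ln(1+(e^u-1)x)-ux\ge0$. For $u>0$ this quantity sees
eigenvalues down to $e^{-u}$, and for $u<0$ it sees them up to $1-e^{-|u|}$.
We call $|u|$ the \emph{depth}. For two intervals, \eqref{eq:F} is the centred
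logarithm of the sine-kernel determinant, and we denote it by $F_u^{\sin}(c)$.

For intervals the plunge is well understood. Landau and Widom \cite{LW} treated
fixed depth. Bothner, Deift, Its and Krasovsky \cite{BDIK} evaluated
$F^{\sin}_u(c)$ for $-c^{1/3}\le u\le0$, and Kulikov \cite{Kul} found the order
of $\ln(1-\lambda_n)$ before the plunge. Azimifard \cite{Az} evaluated
$F_u^{\sin}(c)$ for $0\le u\le\alpha\ln c$. He also showed that in this window
a bound $F_u^{\sin}(c)\gtrsim u^2\ln c$ is equivalent to a uniform lower bound
for the lower half of the plunge.

For dilates of fixed regular sets, Sobolev \cite{Sob} proved Widom's formula at
fixed depth. Upper bounds that are uniform in the depth appear in
\cite{KDL,Az2}, and lower bounds for cubes in \cite{KDL,Az}.

Less is known when only the measures are prescribed. Nazarov \cite{N1} proved
$1-\lambda_0\ge C^{-1}e^{-Cc}$ on the line; see \cite{Jam} for $\R^d$. If one
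set is an interval, Abreu and Speckbacher \cite{AS} showed that $\lambda_0$ is
largest when the other is an interval too, as Donoho and Stark had conjectured.
These results concern the top eigenvalue. We ask about the whole spectrum, with
both sets free.

\begin{problem}[isoperimetric problem for the plunge]\label{prob}
How small can $F_u(A,B)$ be when $|A||B|=c$? On the line, is it smallest for two
intervals?
\end{problem}

The two sets cannot be optimized separately. Two periodic sets with dual
periods give commuting projections, so a comb can be a far better partner for
a given $B$ than an interval. A solution must exclude all arithmetic
configurations of this kind.

\subsection{Main results: the isoperimetric inequality and its consequences}

\begin{theorem}[isoperimetric inequality; proved in \S\ref{sec:main}]\label{thm:main}
There is an absolute constant $\kappa>0$ such that for every $d\ge1$, all
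measurable $A,B\subset\R^d$ with $|A||B|=R^d\in(0,\infty)$, and every $u\in\R$,
\begin{equation}\label{eq:main}
F_u(A,B)\ \ge\ \frac{u^2}{2\pi^2d}\,R^{d-1}\ln\frac{\kappa R}{1+|u|}.
\end{equation}
\end{theorem}

The sets need not be bounded or have finite perimeter, and they may vary
arbitrarily with $R$ and $u$. The bound is nontrivial at every depth below
$\kappa R-1$.

\begin{theorem}[extremality of the sine kernel; proved in \S\ref{sec:exact}]\label{thm:exact}
There is an absolute constant $c_0$ such that if $A,B\subset\R$ are measurable,
$|A||B|=c\in[c_0,\infty)$ and $0<|u|\le10^{-3}\ln c$, then
\[
F_u(A,B)\ \ge\ F_u^{\sin}(c).
\]
Equality holds if and only if $A$ and $B$ are intervals up to null sets.
\end{theorem}

Dividing by $u^2$ and letting $u\to0$ shows that, for $c\ge c_0$, two intervals
also maximize the Hilbert--Schmidt norm of $S_{A,B}$.

\begin{remark}[sharpness]
By Theorem~\ref{qt:sine} below,
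$F_u^{\sin}(c)=\frac{u^2}{2\pi^2}\bigl(\ln\frac c{1+|u|}+O(1)\bigr)$ for
$1\le|u|\le\ln c$. So for $d=1$ the coefficient in \eqref{eq:main} is optimal.
For cubes in $\R^d$, the counting bounds of \cite[Thm.~1.1]{KDL} and the
inequality $\varphi_u(x)\le\min\{|u|,e^{|u|}x,e^{|u|}(1-x)\}$ give
$F_u\le C_du^2R^{d-1}\ln(R/|u|)$ for $1\le|u|\le R/2$. So the order in
\eqref{eq:main} is optimal in every dimension.
\end{remark}

\begin{corollary}[eigenvalue bounds; proved in \S\ref{sec:main}]\label{cor:eig}
Let $A,B\subset\R^d$ and $|A||B|=c=R^d$.

\textup{(a)} Let $L>0$ and $W=\frac{L}{2\pi^2d}R^{d-1}\ln\frac{\kappa R}{1+L}$.
For every integer $n\ge0$,
\[
\sum_{k<n}(1-\lambda_k)\ge Le^{-L}(W+n-c),\qquad
\sum_{k\ge n}\lambda_k\ge Le^{-L}(W+c-n).
\]

\textup{(b)} There are $R_d,C_d,\theta_d>0$ with the following property. Let
$R\ge R_d$ and let $m=|n-c|$ satisfy $R^{d-1}\ln^2R\le m\le\theta_dc$. Then
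$1-\lambda_n$ \textup(if $n<c$\textup) and $\sum_{k\ge n}\lambda_k$
\textup(if $n>c$\textup) are at least
\[
\exp\Bigl(-\frac{C_d\,m}{R^{d-1}\ln(2c/m)}\Bigr).
\]
For $d=1$ and $n<c$ the condition $m\le\theta_1c$ can be dropped.
\end{corollary}

For $d=1$ and $n<c$, part (b) extends to all pairs of sets the lower bound for
$1-\lambda_n$ that \cite{Kul} proved, and showed to be sharp, for intervals.
At $n=0$ it has the form of Nazarov's theorem. On the tail side a sum cannot be
avoided, since $\lambda_0$ can be arbitrarily small at fixed $c$.

\begin{corollary}[entanglement entropy; proved in \S\ref{sec:main}]\label{cor:ent}
Let $\mathsf h(x)=-x\ln x-(1-x)\ln(1-x)$. There is an absolute constant $C$ such
that, whenever $|A||B|=R^d$,
\[
\Tr\mathsf h(S_{A,B})\ \ge\ \frac1{3d}\,R^{d-1}(\ln R-C).
\]
\end{corollary}

The left side is the entanglement entropy of the region $A$ for free fermions
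with Fermi sea $B$. For two intervals it is asymptotic to $\frac13\ln c$
\cite{LSS}.

\subsection{Supporting results: the inverse theorem and the reduction of dimension}

\begin{theorem}[inverse theorem; proved in \S\ref{sec:inv}]\label{thm:inv}
There are absolute constants $K_0,C,\eps_0>0$ with the following property. Let
$A,B\subset\R$, $u\ne0$ and $K=|A||B|/(1+|u|)\ge K_0$. Suppose that
\[
F_u(A,B)\le Mu^2\ln K,\qquad 1\le M\le K^{\eps_0}/\ln K .
\]
Then there is a union $A^\sharp$ of at most $CM$ intervals with
$|A\triangle A^\sharp|\le CMK^{-1/16}|A|$. The same holds for $B$.
\end{theorem}

For fixed $u$, define the profile
$\Iso_d(c)=\inf\{F_u(A,B):A,B\subset\R^d,\ |A||B|=c\}$.

\begin{theorem}[reduction of dimension; proved in \S\ref{sec:main}]\label{thm:dim}
For all $u\in\R$, $R>0$ and $d\ge1$,
\[
\Iso_d(R^d)\ \ge\ d^{-1}R^{d-1}\,\Iso_1(R).
\]
\end{theorem}

\begin{remark}[borrowed ideas]
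Submodularity of log-determinants is classical (Hadamard--Fischer,
Koteljanskii), and Lemma~\ref{lem:avg} is the convexity of the Choquet--Lov\'asz
extension \cite{Lov}. Lemma~\ref{lem:prof} follows a familiar use of strong
subadditivity of entropy; compare also \cite{Tao}. Periodization with a random
period is Nazarov's device \cite{N1}. The average over primes in
\S\ref{sec:inv} follows Daboussi and K\'atai \cite{Kat}. The pairing of sections
with projections in Theorem~\ref{thm:dim} was suggested by Meshulam's argument
for finite groups \cite{Mes}. Section~\ref{sec:exact} uses a calibration by
nested sets, as is done for nonlocal perimeters \cite{Cab}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:set} lists the quoted results. Section~\ref{sec:sub} shows that
averaging a set over translations cannot increase $F_u$.
Section~\ref{sec:circ} proves two lower bounds on the circle.
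Sections~\ref{sec:inv}, \ref{sec:main} and~\ref{sec:exact} prove the inverse
theorem, the isoperimetric inequality and the extremality theorem, in that order.

\section{Setting and external results}\label{sec:set}

\subsection{Conventions}

We assume $u\ne0$, write $F=F_u$, and put
\[
\beta=e^u-1,\qquad v=1+|u| .
\]
The letter $C$ denotes absolute constants. The function $\varphi_u$ is concave
on $[0,1]$, vanishes at both ends, and satisfies
$\varphi_u(x)=\varphi_{-u}(1-x)$. Since
$\partial_u^2\varphi_u(x)=e^ux(1-x)(1+\beta x)^{-2}$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\tfrac12u^2e^{-|u|}\,x(1-x)\le\varphi_u(x)\le\tfrac12u^2e^{|u|}\,x(1-x).
\end{equation}
The value $F(A,B)$ is unchanged when either set is translated, when $(A,B)$ is
replaced by $(tA,B/t)$, and when $A$ and $B$ are exchanged. So every statement
about one set also applies to the other. For $A\subset\R$ put
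\begin{equation}\label{eq:omega}
\omega_A(t)=|A\triangle(A+t)|=\int_\R4\sin^2(\pi st)\,|\hA(s)|^2\,ds .
\end{equation}

Let $\T=\R/\Z$. For finite $\Lambda\subset\Z$ let
$T_\Lambda(w)=(\hat w(j-k))_{j,k\in\Lambda}$, and for $E\subset\T$ put
\[
F^\T(E,\Lambda)=\Tr\varphi_u(T_\Lambda(\one_E))
=\ln\det T_\Lambda(e^{u\one_E})-u|E|\,\#\Lambda .
\]
For $\psi\in L^1(\R)$ and $p>0$, the periodization of $\psi$ is
\[
\psi_p(y)=\sum_{k\in\Z}\psi(p(y+k))\quad(y\in\T),\qquad
\widehat{\psi_p}(j)=p^{-1}\hat\psi(j/p).
\]

\subsection{External results}

\begin{theorem}[Nazarov \cite{N1,N2}]\label{qt:naz}
There is an absolute constant $C_N\ge1$ such that the following hold.

\textup{(a)} If a trigonometric polynomial $P$ has at most $n$ nonzero
coefficients and $E\subset\T$ is measurable, then
$\int_E|P|^2\ge|E|^{C_Nn}\int_\T|P|^2$.

\textup{(b)} For $A,B\subset\R$ one has $1-\lambda_0\ge C_N^{-1}e^{-C_N|A||B|}$.
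\end{theorem}

Part (a) combines two statements. For $|E|\ge\frac13$ it follows from the
inequality $\int_\T|P|^2\le e^{C(n-1)(1-|E|)}|E|^{-1}\int_E|P|^2$ of \cite{N2}.
For $|E|<\frac13$ it follows from the inequality
$\sum|\hat P(j)|\le(C/|E'|)^{n-1}\sup_{E'}|P|$ of \cite{N1}, applied to the half
$E'$ of $E$ on which $|P|$ is smallest.

\begin{theorem}[strong Szeg\H o theorem; see {\cite[Ch.~6]{Sim}}]\label{qt:sz}
Let $D_N(w)=\det T_{\{0,\dots,N-1\}}(w)$. If $g$ is a real trigonometric
polynomial with mean zero, then $\ln D_N(e^g)\to\sum_{k\ge1}k|\hat g(k)|^2$ as
$N\to\infty$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{BDIK}} for $u\le0$; \cite{Az} for $u\ge0$]\label{qt:sine}
Let $\mathsf G$ be the Barnes function. Uniformly for $|u|\le\ln c$, as
$c\to\infty$,
\[
F_u^{\sin}(c)=\frac{u^2}{2\pi^2}\ln(2\pi c)
+2\ln\Bigl|\mathsf G\Bigl(1+\frac{iu}{2\pi}\Bigr)\Bigr|^2+o(1).
\]
The Barnes term equals $-\frac{u^2}{2\pi^2}\ln(1+|u|)+O(u^2)$.
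\end{theorem}

Theorem~\ref{qt:sine} is not used in the proof of Theorem~\ref{thm:main}. It
enters \S\ref{sec:exact} only as an upper bound.

\section{Submodularity and the averaging lemmas}\label{sec:sub}

\begin{lemma}[submodularity]\label{lem:sub}
For sets of finite measure in $\R^d$,
\begin{gather*}
F(A\cup A',B)+F(A\cap A',B)\le F(A,B)+F(A',B),\\
|F(A,B)-F(A',B)|\le C_u|B|\,|A\triangle A'| .
\end{gather*}
\end{lemma}

\begin{proof}
The operator $Q_BP_XQ_B$ is additive in $X$, has trace $|X||B|$, and has the same
nonzero spectrum as $S_{X,B}$. Let $T_0,T_1,T_2$ be these operators for
$X=A\cap A'$, $A\setminus A'$ and $A'\setminus A$. For $s,t\in[0,1]$ we have
$Z=I+\beta(T_0+sT_1+tT_2)\ge e^{-|u|}I$. Hence
\[
\partial_s\partial_t\ln\det Z=-\beta^2\Tr(Z^{-1}T_1Z^{-1}T_2)\le0,\qquad
|\partial_s\ln\det Z|\le|\beta|e^{|u|}\Tr T_1,
\]
and similarly for $\partial_t$. Integration gives both claims.
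\end{proof}

\begin{lemma}[the profile]\label{lem:prof}
For all $c,y>0$ one has $\Iso_d(c)\ge\Iso_d(y)\min\{1,c/y\}$.
\end{lemma}

\begin{proof}
The function $t\mapsto|A\cap(A+t)|$ is continuous and tends to $0$ at infinity.
Lemma~\ref{lem:sub} with $A'=A+t$ therefore gives
$\Iso_d(c+h)+\Iso_d(c-h)\le2\Iso_d(c)$ for $0\le h<c$. A nonnegative midpoint
concave function on $(0,\infty)$ is concave. So $\Iso_d(c)$ is nondecreasing and
$\Iso_d(c)/c$ is nonincreasing.
\end{proof}

Fix $B$. For $0\le g\in L^1(\R^d)$ put
$\tilde F(g)=\int_0^\infty F(\{g>t\},B)\,dt$. Since
$\int_0^\infty|\{g>t\}\triangle\{g'>t\}|\,dt=\|g-g'\|_1$, the functional
$\tilde F$ is Lipschitz in the $L^1$ norm.

\begin{lemma}[averaging]\label{lem:avg}
Let $\mu$ be the uniform probability measure on a finite set, or on a cube in a
coordinate subspace. Then $F(A,B)\ge\tilde F(\one_A*\mu)$.
\end{lemma}

\begin{proof}
We claim that $\sum_{i\le n}F(A_i,B)\ge\tilde F(\sum_{i\le n}\one_{A_i})$ for any
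sets $A_i$. By induction we may replace $A_1,\dots,A_{n-1}$ by the level sets
$E_1\supset\dots\supset E_{n-1}$ of the sum of their indicators. Now replace
$(E_1,A_n)$ by their union and intersection, do the same with
$(E_2,E_1\cap A_n)$, and continue. The sum of the indicators is unchanged, the
sum of the values of $F$ does not increase, and the final family is nested.
This proves the claim.

Taking translates of $A$ proves the lemma for finite sets. For a cube, use
finite grids; the averages converge in $L^1$.
\end{proof}

Averaging over a whole subgroup splits the problem into fibres.

\begin{proposition}[slicing and periodization]\label{prop:fib}
\textup{(a)} Let $A,B\subset\R^{d_1}\times\R^{d_2}$. Put $A_x=\{y:(x,y)\in A\}$,
$B^\eta=\{\xi:(\xi,\eta)\in B\}$ and $X_t=\{x:|A_x|>t\}$. Then
\[
F(A,B)\ge\int_0^\infty\!\!\int_{\R^{d_2}}F(X_t,B^\eta)\,d\eta\,dt .
\]

\textup{(b)} Let $A,B\subset\R$ and $p>0$. Put $E_k=\{(\one_A)_p\ge k\}\subset\T$
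and $\Lambda_\theta=\{j\in\Z:(j+\theta)/p\in B\}$. Then
\[
F(A,B)\ge\sum_{k\ge1}\int_0^1F^\T(E_k,\Lambda_\theta)\,d\theta .
\]
\end{proposition}

\begin{proof}
We use Berezin's inequality. If $0\le T\le I$, $\Pi$ is an orthogonal projection
and $\Pi T\Pi$ is trace class, then
\begin{equation}\label{eq:ber}
\Tr\varphi_u(\Pi T\Pi)\ge\Tr\bigl(\Pi\varphi_u(T)\Pi\bigr).
\end{equation}
This is Jensen's inequality applied to each vector of an eigenbasis of
$\Pi T\Pi$ in the range of $\Pi$.

(a) Let $Y=[-N,N]^{d_2}$, let $\mu$ be uniform on $\{0\}\times Y$, and put
$g(x,y)=|A_x|\one_Y(y)/|Y|$. By dominated convergence,
\[
\|\one_A*\mu-g\|_1\le\int_A\frac{|Y\triangle(Y+y)|}{|Y|}\,dx\,dy\longrightarrow0
\qquad(N\to\infty).
\]
Lemma~\ref{lem:avg} gives
$F(A,B)\ge|Y|^{-1}\int_0^\infty F(X_t\times Y,B)\,dt-o(1)$. Apply \eqref{eq:ber}
with $T=P_{X_t\times\R^{d_2}}Q_BP_{X_t\times\R^{d_2}}$ and
$\Pi=P_{\R^{d_1}\times Y}$. The Fourier transform in $y$ turns $T$ into the
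direct integral of the operators $S_{X_t,B^\eta}$. Every orthonormal basis
$(b_j)$ of $L^2(Y)$ satisfies $\sum_j|\hat b_j(\eta)|^2=|Y|$. So the right side
of \eqref{eq:ber} equals $|Y|\int F(X_t,B^\eta)\,d\eta$.

(b) By scaling we take $p=1$, and we regard $E_k$ as a periodic subset of $\R$.
Let $\mu$ be uniform on $\{0,\dots,N-1\}$ and put
$g=N^{-1}\one_{[0,N)}\sum_k\one_{E_k}$. Then
\[
\|\one_A*\mu-g\|_1\le2\sum_{j\in\Z}|A\cap[j,j+1)|\min\{1,|j|/N\}\longrightarrow0 ,
\]
so $F(A,B)\ge N^{-1}\sum_kF(E_k\cap[0,N),B)-o(1)$. Apply \eqref{eq:ber} with
$T=P_{E_k}Q_BP_{E_k}$ and $\Pi=P_{[0,N)}$. The Bloch transform
\[
f\longmapsto\sum_lf(x+l)e^{-2\pi i\theta(x+l)}=\sum_j\hat f(j+\theta)e^{2\pi ijx}
\]
turns $T$ into a direct integral over $\theta\in[0,1)$. The fibre at $\theta$ has
the same nonzero spectrum as $T_{\Lambda_\theta}(\one_{E_k})$. An orthonormal
basis of $L^2(l,l+1)$ is sent to an orthonormal basis of each fibre. So the
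right side of \eqref{eq:ber} equals $N\int_0^1F^\T(E_k,\Lambda_\theta)\,d\theta$.
\end{proof}

\section{Monotonicity and two lower bounds}\label{sec:circ}

\subsection{Cutting by an interval}

\begin{lemma}[monotonicity]\label{lem:mono}
Let $J\subset\R$ be a bounded interval.

\textup{(a)} $F^\T(E,\Lambda)\ge F^\T(E,\Lambda\cap J)$.

\textup{(b)} $F(A,B)\ge F(A,B\cap J)$ for $A,B\subset\R$.

\textup{(c)} If $|J\setminus B|\le\eta|J|$ and $J'$ is the middle half of $J$,
then $F(A,B)\ge(1-2\eta)F(A,J')$.
\end{lemma}

\begin{proof}
(a) Let $j$ be the largest or smallest element of $\Lambda$, and let
$w=e^{u\one_E}$. Removing $j$ divides the Gram determinant $\det T_\Lambda(w)$ by
the minimum of $\int|P|^2w$ over all $P$ with spectrum in $\Lambda$ and
$\hat P(j)=1$. Jensen's formula gives $\int\ln|P|\ge0$ for such $P$. Hence
$\int|P|^2w\ge\exp\int\ln w=e^{u|E|}$, and removing $j$ does not increase $F^\T$.

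(b) By Lipschitz continuity we may assume that $A$ is bounded and $B$ is a finite
union of intervals. If $p>\operatorname{diam}A$, then only $E_1$ is nonempty in
Proposition~\ref{prop:fib}(b). With (a) this gives
$F(A,B)\ge\int_0^1F^\T(E_1,\Lambda'_\theta)\,d\theta$, where $\Lambda'_\theta$ is
formed from $B\cap J$. The integrand equals $\Tr\varphi_u(T)$ for the operator
$T$ on $L^2(A)$ with kernel
\[
p^{-1}\sum_{j\in\Lambda'_\theta}e^{2\pi i(j+\theta)(x-y)/p}.
\]
As $p\to\infty$ these Riemann sums converge to the kernel of $S_{A,B\cap J}$,
uniformly in $x,y\in A$ and in $\theta$. We have
$\Tr\varphi_u(T)=\ln\det_2(I+\beta T)+(\beta-u)\Tr T$, and the regularized
determinant $\det_2$ is continuous in the Hilbert--Schmidt norm. So the
integrand tends to $F(A,B\cap J)$.

(c) Let $\mu$ be uniform on $[-|J|/4,|J|/4]$. Then $\one_B*\mu\ge1-2\eta$ on
$J'$. Apply Lemma~\ref{lem:avg} to $B$, and then apply (b) to each level set.
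\end{proof}

\subsection{Arbitrary frequencies}

\begin{lemma}[a weak universal bound]\label{lem:weak}
Let $E\subset\T$, $\delta=\min\{|E|,1-|E|\}$ and $N=\#\Lambda$. Then
\[
F^\T(E,\Lambda)\ge C^{-1}u^2\min\{\delta^{1/4},\,N\delta/v\}.
\]
\end{lemma}

\begin{proof}
Replacing $(E,u)$ by $(\T\setminus E,-u)$ if necessary, we assume
$|E|=\delta>0$. By Lemma~\ref{lem:mono}(a) we may keep only the $n$ smallest
elements of $\Lambda$, for any $n\le N$. Below, $x$ denotes an eigenvalue of the
resulting $n\times n$ matrix, whose trace is $n\delta$. Note that
$\ln(1/\delta)\le4\delta^{-1/4}$.

\emph{Case 1: $|u|\le8C_N\ln(1/\delta)$.} Take
$n=\min\{N,\lfloor1/(2\delta)\rfloor\}$. Then $x\le\frac12$, so concavity gives
$\varphi_u(x)\ge2x\varphi_u(\frac12)=2x\ln\cosh(u/2)\ge C^{-1}xu^2/v$. Thus
$F^\T\ge C^{-1}u^2\min\{N\delta,1\}/v$, and $v\le C\delta^{-1/4}$.

\emph{Case 2: $u<-8C_N\ln(1/\delta)$.} Here $|u|>5C_N$. Take
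$n=\min\{N,\lfloor|u|/(8C_N\delta)\rfloor\}$. Theorem~\ref{qt:naz}(a) for
$\T\setminus E$ gives $1-x\ge e^{-2C_Nn\delta}\ge e^{-|u|/4}$. Since
$\ln\frac1{1-x}\le x(1+\ln\frac1{1-x})$,
\[
\varphi_u(x)\ge|u|x+\ln(1-x)\ge x\bigl(|u|-1-|u|/4\bigr)\ge x|u|/2 .
\]
Thus $F^\T\ge n\delta|u|/2\ge C^{-1}\min\{N\delta|u|,u^2\}$.

\emph{Case 3: $u>8C_N\ln(1/\delta)$.} Take
$n=\min\{N,\lfloor u/(4C_N\ln(1/\delta))\rfloor\}$. Theorem~\ref{qt:naz}(a) for
$E$ gives $x\ge e^{-u/4}$, so $\ln(1+\beta x)\ge3u/4$. Thus
$F^\T\ge nu(\frac34-\delta)\ge C^{-1}\min\{Nu,u^2\delta^{1/4}\}$.
\end{proof}

\subsection{Consecutive frequencies}

\begin{lemma}[a Szeg\H o bound at every depth]\label{lem:sz}
Let $A\subset\R$, let $J$ be an interval, and put $s_0=|J|/(5v)$. Then
\[
F(A,J)\ge u^2\int_0^{s_0}s\,(1-s/s_0)^3\,|\hA(s)|^2\,ds .
\]
In particular, $F^{\sin}_u(c)\ge\frac{u^2}{2\pi^2}\bigl(\ln(c/v)-C\bigr)$.
\end{lemma}

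\begin{proof}
We first show that for $E\subset\T$ and integers $m\ge1$ and $N\ge5vm$,
\begin{equation}\label{eq:szc}
F^\T(E,\{0,\dots,N-1\})\ge u^2\sum_{k=1}^mk(1-k/m)^3|\widehat{\one_E}(k)|^2 .
\end{equation}

\emph{Step 1: smoothing.} Let $\sigma_m$ be the Fej\'er kernel, with coefficients
$(1-|k|/m)_+$, and put $g=u(\one_E-|E|)*\sigma_m$. Then $\|g\|_\infty\le|u|$.
Heine's formula writes $D_N(e^\phi)$ as the integral of $\exp\sum_j\phi(y_j)$
against a positive measure. So $\phi\mapsto\ln D_N(e^\phi)$ is convex. It is also
translation invariant, and therefore the left side of \eqref{eq:szc} is at least
$\ln D_N(e^g)$.

\emph{Step 2: prediction errors.} We have $D_N(e^g)=\prod_{n<N}\eps_n$, where
$\eps_n$ is the minimum of $\int|P|^2e^g$ over polynomials of degree at most $n$
with $P(0)=1$. Put $g_+(z)=\sum_{k\ge1}\hat g(k)z^k$ and
$e^{-g_+}=\sum a_kz^k$, so that $e^g=|e^{g_+}|^2$ on the unit circle. For
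$P=\sum_{k\le n}a_kz^k$ we have $Pe^{g_+}=1-e^{g_+}\sum_{k>n}a_kz^k$. Hence
$\eps_n\le1+e^{|u|}\sum_{k>n}|a_k|^2$, and
\[
\sum_{n\ge N}\ln\eps_n\le e^{|u|}\sum_{k>N}k|a_k|^2
\le\frac{e^{|u|-2N/m}}N\sum_kk^2|a_k|^2e^{2k/m}.
\]

\emph{Step 3: the tail.} The last sum is the mean of
$|zg_+'|^2e^{-2\operatorname{Re}g_+}$ over $|z|=e^{1/m}$. On that circle,
$2\operatorname{Re}g_+$ is obtained from $g$ by the multiplier $e^{|k|/m}$. On
trigonometric polynomials of degree at most $m$, the multiplier $|k|/m$ acts as
$\phi\mapsto\phi-\sigma_m*\phi$, which has norm at most $2$ in $L^\infty$. So
$|2\operatorname{Re}g_+|\le e^2|u|\le8|u|$, and
\[
\sum_{n\ge N}\ln\eps_n\le\frac{e^{9|u|+2-2N/m}}N\sum_{k\ge1}k^2|\hat g(k)|^2
\le\frac1m\sum_{k\ge1}k^2|\hat g(k)|^2 .
\]
By Theorem~\ref{qt:sz}, $\sum_{n\ge0}\ln\eps_n=\sum_{k\ge1}k|\hat g(k)|^2$.
Subtraction gives \eqref{eq:szc}.

\emph{Step 4: the line.} By continuity we may assume that $A$ is bounded. Apply
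Proposition~\ref{prop:fib}(b) with $p>\operatorname{diam}A$. Each
$\Lambda_\theta$ consists of at least $p|J|-1$ consecutive integers, and
$\widehat{\one_{E_1}}(k)=p^{-1}\hA(k/p)$. Use \eqref{eq:szc} with
$m=\lfloor(p|J|-1)/(5v)\rfloor$ and let $p\to\infty$. The last assertion of the
lemma is the case $|J|=c$, $|\hA(s)|^2=\sin^2(\pi s)/(\pi s)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

We normalize $|A|=1$ and $|B|=c=Kv$, and take $K$ large. Fix $\eps_0>0$ with
$\ln\frac1{64\eps_0}>10^6$, and put $X=K^{\eps_0}$.

\subsection{Excluding fine structure}

\begin{proposition}\label{prop:fine}
If $F(A,B)\le Xu^2$ and $K$ is large, then $\omega_A(t)\le K^{-1/8}$ for all
$|t|\le K^{-1/3}$.
\end{proposition}

If $F$ is small, the periodizations of $\one_A$ are almost constant. On the
other hand, the high frequencies of a periodic function can be recovered from
its averages over subgroups of prime order. The proof plays these facts against
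each other.

\begin{proof}
Suppose that $|t|\le K^{-1/3}$ and $m:=\omega_A(t)>K^{-1/8}$. Put
$f=\one_A-\one_{A+t}$, so that $\|f\|_1=\|f\|_2^2=m$ and $\hat f(0)=0$. Let
$p_0=100m$, and choose $p\in[p_0,2p_0]$ at random with law $dp/(p\ln2)$. For
$\Theta\ge0$ and $a(j)\ge0$, a change of variable in each term gives
\begin{equation}\label{eq:rand}
\E\sum_{j\ne0}\Theta(jp)\le\frac2{p_0}\int_\R\Theta,\qquad
\E\sum_{j\ne0}a(|j|)\Theta(j/p)\le\frac1{\ln2}\int_\R\frac{\Theta(s)}{|s|}
\sum_{1\le j\le2p_0|s|}a(j)\,ds .
\end{equation}
Let $\mathcal P$ be the set of primes in $[X^8,K^{1/8}]$, and put
$H=\sum_{q\in\mathcal P}1/q$. By Mertens' theorem, $H\ge10^6$.

\emph{Step 1: $f_p$ is not small.} The function $n=|f|_p$ is integer valued, and
$|f_p|\ge n-n(n-1)$. We have $\int n=m/p\ge1/200$. By \eqref{eq:rand},
\[
\E\int_\T n(n-1)=\E\,\frac1p\sum_{j\ne0}\int_\R|f(x)||f(x+jp)|\,dx
\le\frac{2m^2}{p_0^2}=2\cdot10^{-4}.
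\]
So with probability at least $3/4$,
\begin{equation}\label{eq:s1}
\|f_p\|_1\ge4\cdot10^{-3}.
\end{equation}

\emph{Step 2: recovery from subgroup averages.} Put
\[
\mathsf A_qf_p(y)=\frac1q\sum_{i=0}^{q-1}f_p(y+i/q)=\frac1qf_{p/q}(qy),\qquad
z=f_p-\frac1H\sum_{q\in\mathcal P}\mathsf A_qf_p .
\]
The operator $\mathsf A_q$ keeps the frequencies divisible by $q$. Let $\nu(j)$
be the number of primes in $\mathcal P$ dividing $j$, and put
$a(j)=(1-\nu(j)/H)^2$. Then
\[
\|z\|_2^2=p^{-2}\sum_{j\ne0}a(|j|)\,|\hat f(j/p)|^2 .
\]
We have $\sum_{j\le x}\nu(j)^2\le xH+xH^2$ and
$\sum_{j\le x}\nu(j)\ge\max\{0,xH-\#\mathcal P\}$. Hence $\sum_{j\le x}a(j)$ is at
most $3x$ for all $x>0$, and at most $3x/H$ for $x\ge K^{1/8}$. Also
$|\hat f(s)|\le2\pi|st||\hA(s)|$. By \eqref{eq:rand},
\[
\E\|z\|_2^2\le\frac9{p_0}\Bigl(\frac mH+\int_{|s|\le K^{1/8}/m}|\hat f|^2\Bigr)
\le\frac9{100}\Bigl(\frac1H+4\pi^2K^{-1/24}\Bigr)\le10^{-7}.
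\]
So with probability at least $3/4$,
\begin{equation}\label{eq:s2}
\|z\|_2\le10^{-3}.
\end{equation}

\emph{Step 3: the fibres of $B$.} For $q\in\mathcal P$, let $N_q(\theta)$ be the
size of $\Lambda_\theta$ for the period $p/q$. Thus $N_q=(\one_B)_{q/p}$. Its
mean is $\bar N_q=pc/q\ge100vK^{3/4}$, and its relative variance is
\[
V_q=\int_0^1\Bigl(\frac{N_q}{\bar N_q}-1\Bigr)^2d\theta
=c^{-2}\sum_{j\ne0}|\widehat{\one_B}(jp/q)|^2 .
\]
By \eqref{eq:rand}, $\E V_q\le2q/(p_0c)\le K^{-3/4}$. So with probability at
least $3/4$ we have $V_q\le1/8$ for every $q\in\mathcal P$. Chebyshev's
inequality then gives
\begin{equation}\label{eq:s3}
|\{\theta\in[0,1):N_q(\theta)\ge vK^{3/4}\}|\ge\tfrac12\qquad(q\in\mathcal P).
\end{equation}
Fix a value of $p$ for which \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} all
hold.

\emph{Step 4: the subgroup averages are small.} Let $q\in\mathcal P$. Write
$(\one_A)_{p/q}=\sum_k\one_{E_k}$ as in Proposition~\ref{prop:fib}(b), and put
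$\delta_k=\min\{|E_k|,1-|E_k|\}$. That proposition, Lemma~\ref{lem:weak} and
\eqref{eq:s3} give
\[
\sum_k\min\{\delta_k^{1/4},K^{3/4}\delta_k\}\le CX .
\]
Since $K^{3/4}\ge X^6$, there are at most $CX^3$ indices with $\delta_k>X^{-8}$,
and the remaining $\delta_k$ have sum at most $CX^{-5}$. Split the sum
$\sum_k(\one_{E_k}-|E_k|)$ accordingly. The function $f_{p/q}$ is the difference
between this sum and one of its translates. Hence
\[
\mathsf A_qf_p=b_q+r_q,\qquad\|b_q\|_\infty\le CX^3/q,\qquad
\|r_q\|_1\le CX^{-5}/q,
\]
where $b_q$ has period $1/q$.

\emph{Step 5: contradiction.} Put $b=H^{-1}\sum b_q$ and $r=H^{-1}\sum r_q$. Then
$f_p=b+r+z$, with $\|b\|_\infty\le CX^3$ and $\|r\|_1\le CX^{-5}$. By
periodicity,
\[
|\langle f_p,b_q\rangle|=|\langle\mathsf A_qf_p,b_q\rangle|\le CX^6/q^2 .
\]
As $q\ge X^8$, this gives $|\langle f_p,b\rangle|\le CX^{-2}$. Therefore
\[
\|b\|_2^2=\langle f_p-r-z,b\rangle\le CX^{-2}+\|z\|_2\|b\|_2 ,
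\]
and $\|b\|_2\le\|z\|_2+C/X$. By \eqref{eq:s2}, $\|f_p\|_1\le2\cdot10^{-3}+C/X$.
For large $K$ this contradicts \eqref{eq:s1}.
\end{proof}

\subsection{Counting the intervals}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Proposition~\ref{prop:fine} applies to $A$ and, after rescaling, to $B$.

\emph{Step 1: an interval nearly contained in $B$.} Tile $\R$ by intervals of
length $h=cK^{-1/3}$, and let $a_j$ be the density of $B$ in the $j$-th tile.
Then
\[
2h^2\sum_ja_j(1-a_j)\le\int_{-h}^h\omega_B\le2hcK^{-1/8}=2h^2K^{-1/8}\sum_ja_j .
\]
So $a_j\ge1-K^{-1/8}$ for some $j$. Lemma~\ref{lem:mono}(c) gives
$F(A,B)\ge\frac12F(A,J)$ with $|J|=h/2$. Lemma~\ref{lem:sz}, with
$s_0=K^{2/3}/10$, now yields
\[
\int_{|s|\le K^{1/3}}|s||\hA(s)|^2ds\le CM\ln K .
\]
Averaging \eqref{eq:omega} over $0<t<K^{-1/3}$ gives
$\int_{|s|>K^{1/3}}|\hA|^2\le K^{-1/8}$.

\emph{Step 2: a good scale.} The last two bounds give
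\[
\int_{K^{1/16}}^{K^{1/8}}\int_\R\min\{1,s^2/\tau^2\}|\hA(s)|^2\,ds\,d\tau
\le\int_\R\min\{2|s|,K^{1/8}\}|\hA(s)|^2ds\le CM\ln K .
\]
So for some $\tau\ge K^{1/16}$ the inner integral is at most $CM/\tau$. Put
$\ell=1/\tau$. By \eqref{eq:omega}, $\omega_A(t)\le CM\ell$ for $|t|\le2\ell$.

\emph{Step 3: rounding.} Tile $\R$ by intervals of length $\ell$, and now let
$a_j$ be the densities of $A$. Let $A^\sharp$ be the union of the tiles with
$a_j\ge\frac12$. We have
\[
\sum_j\bigl[2a_j(1-a_j)+a_j(1-a_{j+1})+a_{j+1}(1-a_j)\bigr]
\le\ell^{-2}\int_{-2\ell}^{2\ell}\omega_A\le CM .
\]
The first term gives $|A\triangle A^\sharp|\le CM\ell\le CMK^{-1/16}$. Each
boundary point of $A^\sharp$ contributes at least $\frac14$ to the other two
terms, so $A^\sharp$ has at most $CM$ components. The statement for $B$ follows
by symmetry.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dim} and the corollaries}
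\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Put $\gamma=\Iso_1(R)/R$. We show by induction on $d$ that
$\Iso_d(R^d)\ge\gamma R^d/d$. Let $d\ge2$, $A,B\subset\R\times\R^{d-1}$ and
$|A||B|=R^d$. Keep the notation of Proposition~\ref{prop:fib}(a), and put
$Y_{t'}=\{\eta:|B^\eta|>t'\}$. The set
\[
\Omega=\{(t,\eta;x,t'):0<t<|A_x|,\ 0<t'<|B^\eta|\}
\]
has measure $R^d$. Its sections at fixed $(t,\eta)$ have measure
$c_1=|X_t||B^\eta|$. Its sections at fixed $(x,t')$ have measure
$c_2=|A_x||Y_{t'}|$.

Apply Proposition~\ref{prop:fib}(a) twice, the second time exchanging both the
two sets and the two factors. Lemma~\ref{lem:prof} and the induction hypothesis
give
\[
F(A,B)\ge\gamma\iint\min\{c_1,R\}\,dt\,d\eta,\qquad
F(A,B)\ge\frac\gamma{d-1}\iint\min\{c_2,R^{d-1}\}\,dx\,dt' .
\]
Let $Z_1=\{c_1>R\}$ and $Z_2=\{c_2>R^{d-1}\}$. Then $|Z_2|\le R$, so
\[
R^d=|\Omega|\le\iint_{Z_1^c}c_1+\iint_{Z_2^c}c_2+|Z_1||Z_2|
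\le\iint\min\{c_1,R\}+\iint\min\{c_2,R^{d-1}\}.
\]
Hence $dF(A,B)\ge\gamma R^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:dim} we may take $d=1$. Put $K=c/v$. Since $F\ge0$ and
$\kappa$ may be decreased, we can assume that $K$ is large. We can also assume
$F(A,B)\le u^2\ln K$.

Apply Theorem~\ref{thm:inv} with $M=1$. The longest component $J$ of $B^\sharp$
has $|J|\ge|B|/C$ and $|J\setminus B|\le CK^{-1/16}|J|$. By
Lemma~\ref{lem:mono}(c), there is an interval $J'$ with
\begin{equation}\label{eq:toJ}
F(A,B)\ge(1-CK^{-1/16})F(A,J'),\qquad|J'|\ge|B|/C .
\end{equation}
In the same way we replace $A$ by an interval of length at least $|A|/C$.
Lemma~\ref{lem:sz} then gives
\[
F(A,B)\ge(1-CK^{-1/16})^2\,\frac{u^2}{2\pi^2}(\ln K-C)
\ge\frac{u^2}{2\pi^2}(\ln K-C').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eig}]
(a) Theorem~\ref{thm:main} says that $F_{\pm L}\ge LW$. Combine this with
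\begin{align*}
-Lc+F_{-L}&\le\sum_{k<n}\ln(e^{-L}+1-\lambda_k)
\le-nL+e^L\sum_{k<n}(1-\lambda_k),\\
Lc+F_L&\le nL+e^L\sum_{k\ge n}\lambda_k .
\end{align*}

(b) Take $\theta_d$ small and $R_d$ large. Then $\ell=\ln(2c/m)$ lies in
$[1,\ln R]$. Choose $L=8\pi^2dm/(R^{d-1}\ell)$, so that $L\ge\ln c$. We have
\[
\frac{\kappa R}{1+L}\ge\frac{\kappa c}{16\pi^2dm}\ge(2c/m)^{1/2},
\]
and hence $W\ge2m$. By (a), the relevant sum is at least $e^{-L}$. For $n<c$ this
gives $1-\lambda_n\ge e^{-L}/c\ge e^{-2L}$. If $d=1$, $n<c$ and $m>\theta_1c$,
use Theorem~\ref{qt:naz}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ent}]
We use the identity
\[
\mathsf h(x)=\int_\R\frac{\varphi_u(x)}{4\sinh^2(u/2)}\,du ,
\]
a form of the Klich--Levitov formula \cite{KL}. To check it, note that both sides
vanish at $0$ and $1$, and that the right side has second derivative
$-\int_\R e^u(1+\beta x)^{-2}du=-1/(x(1-x))$. Take traces, insert
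\eqref{eq:main}, and use $\int_\R u^2/(4\sinh^2(u/2))\,du=2\pi^2/3$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Throughout this section $c$ is large, $0<|u|\le10^{-3}\ln c$, $|A|=1$ and
$|B|=c$. We put
\[
\eta=c^{-1/21},\qquad Y=c^{1/1000},
\]
so that $e^{|u|}\le Y$, $|\beta|\le Y$ and $|u|\le Y|\beta|$.

\subsection{Competitors are close to intervals}

\begin{lemma}\label{lem:close}
If $F(A,B)\le F_u^{\sin}(c)$, then $F(A,B)\le u^2\ln c$, and there are intervals
$I_0,J_0$ of lengths $1,c$ with $|A\triangle I_0|\le\eta$ and
$|B\triangle J_0|\le\eta c$.
\end{lemma}

\begin{proof}
Theorem~\ref{qt:sine} gives $F_u^{\sin}(c)\le\frac{u^2}{2\pi^2}(\ln c+C)$ for
$|u|\ge0.01$. For smaller $|u|$, \eqref{eq:taylor} gives
$\varphi_u/u^2\le e^{0.02}\varphi_{0.01}/(0.01)^2$. So in all cases
\[
F(A,B)\le1.03\,\frac{u^2}{2\pi^2}\ln c .
\]
Thus Theorem~\ref{thm:inv} with $M=1$ applies, and so does \eqref{eq:toJ}.

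\emph{Step 1: a scale at which $\omega_A$ is small.} By \eqref{eq:toJ} and
Lemma~\ref{lem:sz},
\[
\int_{|s|\le c^{0.95}}|s||\hA(s)|^2ds\le\frac{1.04}{\pi^2}\ln c .
\]
We also have $\Tr(S_{A,J'}-S_{A,J'}^2)=\int\min\{|s|,|J'|\}|\hA(s)|^2ds$. So
\eqref{eq:taylor} and \eqref{eq:toJ} give
$\int_{|s|>c^{0.95}}|\hA|^2\le CYc^{-0.95}\ln c$. Since
$\int_0^\infty4t^{-2}\sin^2(\pi st)\,dt=2\pi^2|s|$, formula \eqref{eq:omega}
yields
\[
\int_{c^{-0.9}}^{c^{-0.1}}\frac{\omega_A(t)}{t}\,\frac{dt}t\le2.08\ln c+1 .
\]
Hence $\omega_A(t)\le3t$ for some $t\in(0,c^{-0.1}]$. Fix this $t$.

\emph{Step 2: one component.} The set $A^\sharp$ has at most $C$ components, and
$|A\triangle A^\sharp|\le c^{-1/17}$. Call an interval long if its length is at
least $c^{-1/20}$. Suppose that a long gap of $A^\sharp$ lies somewhere between
two long components. Each of these three intervals contains a subinterval of
length $t$ that meets $A\triangle A^\sharp$ in measure $o(t)$. So for all
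$x\in[0,t)$ outside a set of measure $o(t)$, the finitely supported sequence
$k\mapsto\one_A(x+kt)$ changes value at least four times. This gives
$\omega_A(t)\ge(4-o(1))t$, a contradiction.

Thus $A$ differs from the convex hull of the long components by measure at most
$Cc^{-1/20}$. Adjusting its length gives $I_0$. The set $B$ is treated in the
same way.
\end{proof}

\subsection{Local minimality}

\begin{proposition}\label{prop:loc}
Suppose that $F(A,B)\le u^2\ln c$, $|A\triangle[0,1]|\le\eta$ and
$|B\triangle J_0|\le\eta c$, where $J_0=[-c/2,c/2]$. Then $F(A,B)\ge F(A,J_0)$.
Equality holds only if $B$ is an interval up to a null set.
\end{proposition}

\begin{proof}
\emph{Step 1: first and second variations.} The functions
$e_\xi(x)=e^{2\pi ix\xi}$ are unit vectors in $L^2(A)$, and
\begin{equation}\label{eq:econt}
\|e_\xi-e_{\xi'}\|\le2\pi|\xi-\xi'|+2\sqrt\eta .
\end{equation}
For integrable $w$ with $0\le w\le1$, put
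\[
T_w=\int w(\xi)\,e_\xi\otimes e_\xi\,d\xi,\quad
r_w(\xi,\xi')=\langle(I+\beta T_w)^{-1}e_{\xi'},e_\xi\rangle,\quad
h_w(\xi)=\beta r_w(\xi,\xi)-u .
\]
We identify sets with their indicators, so that $T_B=S_{A,B}$. The function $h_w$
is the first variation of $\ln\det(I+\beta T_w)-u\int w$.

We have $Y^{-1}\le(I+\beta T_w)^{-1}\le Y$. Put $\rho=1/(30Y^2)$. By
\eqref{eq:econt}, $|r_w(\xi,\xi')|\ge1/(2Y)$ whenever $|\xi-\xi'|\le\rho$. So for
disjoint sets $D,D'$ of finite measure,
\begin{equation}\label{eq:gain}
h_D(\xi)-h_{D\cup D'}(\xi)
=\beta^2\int_0^1\!\!\int_{D'}|r_{\one_D+s\one_{D'}}(\xi,\xi')|^2d\xi'\,ds
\ge\frac{\beta^2}{4Y^2}\,|D'\cap[\xi-\rho,\xi+\rho]| .
\end{equation}

\emph{Step 2: the cost of intervals is almost flat.} Put $f(\ell)=F(A,[0,\ell])$.
By translation invariance, $h_J(\xi)=f'(|J|)$ at either endpoint $\xi$ of an
interval $J$. Differentiating $f'(\ell)=h_{[0,\ell]}(0)$ gives
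\[
f''(\ell)=-\beta^2\chi(\ell)^2,\qquad\chi(\ell)=|r_{[0,\ell]}(0,\ell)| .
\]
So $f$ is concave and nonnegative, hence nondecreasing. By
Lemma~\ref{lem:mono}(c), $f(c)\le2f(c/2)\le4u^2\ln c$. Therefore
\[
0\le f'(\ell)\le\alpha:=8f(c)/c\le32\beta^2Y^2c^{-1}\ln c\qquad(\ell\ge c/8).
\]
Let $\ell\ge c/8$. Then $\beta^2\int_\ell^\infty\chi^2\le\alpha$, so
$\chi\le\sqrt\eta$ at some point of $[\ell,\ell+\sqrt\eta]$. By \eqref{eq:econt}
and the resolvent identity, $\chi$ varies by at most $CY^3\sqrt\eta$ on that
interval. Thus $|f''(\ell)|\le C\beta^2Y^6\eta$. With $\zeta=\beta^2c^{-1/30}$ we
obtain
\begin{equation}\label{eq:flat}
\alpha\le\zeta,\qquad|f''(\ell)|\le\zeta\quad(\ell\ge c/8).
\end{equation}

\emph{Step 3: choice of a centre.} Let $J_1=[-c/4,c/4]$. For $\xi\in J_1$, the
mean of $f'(|\xi-\xi_0|)$ over $|\xi_0|\le c/8$ is at most $\alpha$. So we can
fix $|\xi_0|\le c/8$ with
\begin{equation}\label{eq:centre}
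\int_{J_1\setminus B}f'(|\xi-\xi_0|)\,d\xi\le\alpha|J_1\setminus B|,\qquad
f'(|\xi-\xi_0|)\le\alpha\quad(\xi\notin J_1).
\end{equation}
Let $U$ be the measure of the set of pairs $(\xi,\xi')$ such that $\xi\in B$,
$\xi'\notin B$, $|\xi-\xi'|\le\rho$, and $\xi'$ lies between $\xi_0$ and $\xi$.

\emph{Step 4: calibration.} Let $J=[b_-,b_+]\supset J_1$ be any interval of
length $c$. The intervals $J(\ell)=\xi_0+\frac\ell c(J-\xi_0)$ increase and
exhaust $\R$. Let $\ell(\xi)$ be the value for which $\xi$ is an endpoint of
$J(\ell)$. Then
\[
\ell(\xi)\ge|\xi-\xi_0|,\qquad|\ell(\xi)-c|\le8|\xi-b_\pm|\quad
\text{for }\pm(\xi-\xi_0)>0 .
\]
The map $\ell\mapsto T_{B\cap J(\ell)}$ is Lipschitz in trace norm. Differentiate
$F(A,B\cap J(\ell))$ and use \eqref{eq:gain} with $D=B\cap J(\ell)$ and
$D'=J(\ell)\setminus B$. This gives
\[
F(A,B)=\int_Bh_{B\cap J(\ell(\xi))}(\xi)\,d\xi
\ge\int_Bf'(\ell(\xi))\,d\xi+\frac{\beta^2U}{4Y^2}.
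\]
Similarly $f(c)=\int_Jf'(\ell(\xi))\,d\xi$. Since
$|B\setminus J|=|J\setminus B|$ and $f'$ is nonincreasing,
\begin{equation}\label{eq:cal}
F(A,B)-f(c)\ge\frac{\beta^2U}{4Y^2}-\mathcal L,
\end{equation}
where
\[
\mathcal L=\Bigl(\int_{J\setminus B}-\int_{B\setminus J}\Bigr)f'(\ell(\xi))\,d\xi
=\int_{B\triangle J}|f'(\ell(\xi))-f'(c)|\,d\xi .
\]

\emph{Step 5: the case $U\ge\rho^2/100$.} Take $J=J_0$. By \eqref{eq:centre},
$\mathcal L\le\alpha\eta c\le32\beta^2Y^2\eta\ln c$. Since $Y^8\eta\ln c\to0$,
the right side of \eqref{eq:cal} is positive.

\emph{Step 6: the case $U<\rho^2/100$.} Tile $[\xi_0,\infty)$ by intervals of
length $\rho/2$, in which $B$ has densities $a_0,a_1,\dots$. Then
\[
\sum_j(1-a_j)a_{j+1}\le4U/\rho^2<1/25 .
\]
Let $j_0$ be the first index with $a_{j_0}<\frac12$. By induction $a_j<\frac12$
for all $j\ge j_0$, and therefore
\[
\sum_{j\le j_0-2}(1-a_j)+\sum_{j>j_0}a_j\le8U/\rho^2 .
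\]
In particular $j_0\ge1$, because $B$ has large measure to the right of $\xi_0$.

Let $\Omega_+$ be the union of the tiles $j_0-1$ and $j_0$, and put
$b_+'=\inf\Omega_++|B\cap\Omega_+|$. Define $\Omega_-$ and $b'_-$ symmetrically
to the left of $\xi_0$, and put $J^*=[b_-',b_+']$. Outside
$\Omega_-\cup\Omega_+$, the set $B\triangle J^*$ has measure at most $8U/\rho$.
Inside $\Omega_+$, which has length $\rho$,
\[
\int_{\Omega_+\cap(B\triangle J^*)}|\xi-b'_+|\,d\xi
=\int_{B\cap\Omega_+}\xi\,d\xi-\int_{J^*\cap\Omega_+}\xi\,d\xi
=\int_{B\cap\Omega_+}|(\inf\Omega_+,\xi)\setminus B|\,d\xi\le U .
\]
The same bound holds in $\Omega_-$.

Move one endpoint of $J^*$ by at most $8U/\rho$ to get an interval
$J=[b_-,b_+]$ of length $c$. Then $B\triangle J$ is the union of a set $D_0$ and
sets $D_\pm\subset\Omega_\pm$ with
\begin{equation}\label{eq:stab}
|D_0|\le16U/\rho,\qquad\int_{D_\pm}|\xi-b_\pm|\,d\xi\le9U .
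\end{equation}
Since $|J\triangle J_0|\le\eta c+3\rho$, the interval $J$ contains $J_1$, and the
windows $\Omega_\pm$ do not meet $J_1$. Estimate $\mathcal L$ by
\eqref{eq:centre} on $D_0$ and by \eqref{eq:flat} on $D_\pm$:
\[
\mathcal L\le16\alpha U/\rho+144\zeta U\le C\beta^2Y^2c^{-1/30}U
\le\frac{\beta^2U}{8Y^2}.
\]
By \eqref{eq:cal}, $F(A,B)\ge f(c)+\beta^2U/(8Y^2)$. If $U=0$, then
\eqref{eq:stab} shows that $B=J$ up to a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $F(A,B)\le F_u^{\sin}(c)$. By Lemma~\ref{lem:close} we may apply
Proposition~\ref{prop:loc} after translating the sets. We then apply it again to
the pair $(J_0/c,cA)$, suitably translated. This gives
\[
F(A,B)\ge F(A,J_0)\ge F_u^{\sin}(c).
\]
Both inequalities must be equalities, so $B$ and $A$ are intervals up to null
sets.
\end{proof}

\section{Summary of parameter ranges}

\begin{center}
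\begin{tabular}{@{}lll@{}}
\toprule
Range & Infimum of $F_u$ over all pairs & Source\\
\midrule
any $d$, any $u$ &
$\ge\frac{u^2}{2\pi^2d}R^{d-1}\ln\frac{\kappa R}{1+|u|}$ &
Theorem~\ref{thm:main}\\[3pt]
any $d$, $1\le|u|\le\kappa R/4$ &
$\asymp_d u^2R^{d-1}\ln(R/|u|)$ &
Theorem~\ref{thm:main} and \cite{KDL}\\[3pt]
$d=1$, $c\ge c_0$, $|u|\le10^{-3}\ln c$ &
$=F_u^{\sin}(c)$ &
Theorem~\ref{thm:exact}\\
\bottomrule
\end{tabular}
\end{center}

\section{Conclusion}

Theorem~\ref{thm:main} answers the first question of Problem~\ref{prob} up to a
constant depending on $d$, at all depths up to a fixed multiple of $R$. The
determinant bound that \cite{Az} proved for intervals in a logarithmic window
is thus a property of all pairs of sets. Theorem~\ref{thm:exact} answers the
second question in a logarithmic window. There the expansion of
Theorem~\ref{qt:sine}, including its Barnes term, gives the minimum.

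Several things are not proved here. The constants $\kappa$ and $c_0$ are not
explicit, and we do not claim that the coefficient $1/(2\pi^2d)$ is optimal for
$d\ge2$. For intervals, the width $W$ in Corollary~\ref{cor:eig} is half the
Landau--Widom width. We do not know whether intervals are exactly extremal for
all $c$ and $u$. Finally, for $d\ge2$, Corollary~\ref{cor:eig} gives
$1-\lambda_n\ge e^{-C_dR}$ once $n$ exceeds a fixed fraction of $c$, but it does
not reach the top eigenvalue, for which this bound is conjectured in \cite{Jam}.

\begin{thebibliography}{99}
\bibitem{AS} L.~D. Abreu and M. Speckbacher, Optimal concentration in the
Paley--Wiener space, arXiv:2607.19192.
\bibitem{Az} A. Azimifard, Uniform sine-kernel determinant asymptotics, tail-side
quantiles, and prolate eigenvalue bounds, arXiv:2608.15808.
\bibitem{Az2} A. Azimifard, Plunge bounds for Fourier concentration operators:
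geometry, smoothing, and wave packets, arXiv:2610.09406.
\bibitem{BDIK} T. Bothner, P. Deift, A. Its and I. Krasovsky, On the asymptotic
behavior of a log gas in the bulk scaling limit in the presence of a varying
external potential II, Oper. Theory Adv. Appl. 259, Birkh\"auser, 2017.
\bibitem{Cab} X. Cabr\'e, Calibrations and null-Lagrangians for nonlocal
perimeters and an application to the viscosity theory, Ann. Mat. Pura Appl. 199
(2020).
\bibitem{Jam} P. Jaming, Nazarov's uncertainty principles in higher dimension,
J. Approx. Theory 149 (2007).
\bibitem{Kat} I. K\'atai, A remark on a theorem of H. Daboussi, Acta Math.
Hungar. 47 (1986).
\bibitem{KL} I. Klich and L. Levitov, Quantum noise as an entanglement meter,
Phys. Rev. Lett. 102 (2009).
\bibitem{Kul} A. Kulikov, Sharp estimates for eigenvalues of localization
operators before the plunge region, arXiv:2603.07407.
\bibitem{KDL} A. Kulikov and M. Dam Larsen, Sharp estimates for eigenvalues of
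localization operators with applications to area laws, arXiv:2603.23832.
\bibitem{LW} H.~J. Landau and H. Widom, Eigenvalue distribution of time and
frequency limiting, J. Math. Anal. Appl. 77 (1980).
\bibitem{LSS} H. Leschke, A.~V. Sobolev and W. Spitzer, Scaling of R\'enyi
entanglement entropies of the free Fermi-gas ground state: a rigorous proof,
Phys. Rev. Lett. 112 (2014).
\bibitem{Lov} L. Lov\'asz, Submodular functions and convexity, in Mathematical
Programming: The State of the Art, Springer, 1983.
\bibitem{Mes} R. Meshulam, An uncertainty inequality for finite abelian groups,
European J. Combin. 27 (2006).
\bibitem{N1} F.~L. Nazarov, Local estimates for exponential polynomials and their
applications to inequalities of the uncertainty principle type, Algebra i Analiz
5 (1993).
\bibitem{N2} F.~L. Nazarov, Complete version of Tur\'an's lemma for trigonometric
polynomials on the unit circumference, Oper. Theory Adv. Appl. 113, Birkh\"auser,
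2000.
\bibitem{Sim} B. Simon, Orthogonal Polynomials on the Unit Circle, Part 1, Amer.
Math. Soc., 2005.
\bibitem{Sob} A.~V. Sobolev, Pseudo-differential operators with discontinuous
symbols: Widom's conjecture, Mem. Amer. Math. Soc. 222 (2013).
\bibitem{Tao} T. Tao, An inverse theorem for an inequality of Kneser, Proc.
Steklov Inst. Math. 303 (2018).
\end{thebibliography}

\end{document}
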